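\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Sharp bounds for finite free cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the finite free cumulants of a polynomial of degree $d$ with roots in the unit disk, and their distance to the free cumulants, at every order $n\le d$. The largest possible modulus of the $n$-th cumulant is exactly $n^n/n!$, and the best constant in the $1/d$ rate of convergence has order $\sqrt n\,e^n$. For each pair $(n,d)$ we find the worst error within a factor $O(n)$. It follows that the truncated finite $R$-transform approximates the free one uniformly on the disk of radius $1/e$, and on no larger disk.
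\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's free probability describes the spectrum of a sum of large matrices in generic position \cite{Voi}. Marcus, Spielman and Srivastava \cite{MSS} saw that part of this theory survives in a fixed dimension $d$ if one works with expected characteristic polynomials. Addition of matrices then becomes an operation $\boxplus_d$ on monic polynomials of degree $d$, the finite free additive convolution.

This operation is linearized by $d$ numbers. Write $p(x)=\prod_{i=1}^d(x-\lambda_i)=\sum_{k=0}^d(-1)^ka_kx^{d-k}$ and $(d)_k=d(d-1)\cdots(d-k+1)$, and put $M(z)=\sum_{k=0}^d a_kz^k/(d)_k$. Building on the finite $R$-transform of Marcus \cite{Mar}, Arizmendi and Perales \cite{AP} introduced the \emph{finite free cumulants} $\kappa_1,\dots,\kappa_d$ of $p$, which are determined by
\begin{equation}\label{def}
\log M(z)\equiv-d\sum_{n=1}^d\frac{\kappa_n}{n}s^n \pmod{z^{d+1}},\qquad s=-z/d .
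\end{equation}
From a moment-cumulant formula they deduced that, for fixed $n$ and $d\to\infty$, the number $\kappa_n$ approaches the free cumulant $r_n$ of the root distribution, in the sense of Speicher \cite{NS}.

Their theorem has been refined several times. Arizmendi, Garza-Vargas and Perales \cite{AGP} gave a topological expansion of the moment-cumulant formula in powers of $1/d$, which shows that $\kappa_n-r_n=O(1/d)$ for fixed $n$. Arizmendi, Perales and Vazquez-Becerra \cite{APV} studied the term of order $1/d$ through functional relations. Arizmendi and Fujie \cite{AF} proved the rate $O(1/d)$ for the finite $R$-transform of polynomials with negative roots, at a fixed real point. These results do not describe the error when $n$ grows with $d$, although all $d$ cumulants are needed to recover $p$.

In this paper we treat the whole range $2\le n\le d$. The answer is governed by the numbers
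\[
B_{n,d}=\frac{(2d)^{n-1}}{(d-n+2)(d-n+4)\cdots(d+n-2)},
\]
which decrease from $n^n/n!$ to $2^{n-1}$ as $d$ goes from $n$ to infinity. For every $p$ with roots in the closed unit disk, real or not, we prove (Theorems \ref{size} and \ref{rate}) that
\begin{equation}\label{main}
|\kappa_n|\le B_{n,d}\qquad\text{and}\qquad |\kappa_n-r_n|\le 224\,\frac nd\,B_{n,d}.
\end{equation}
The first inequality is an equality for $n=d$ and $p=x^d-1$. The second is sharp up to its constant at both ends of the range, and up to a factor $O(n)$ everywhere. Indeed, there are polynomials with roots in $[-1,1]$ whose error is at least $cB_{n,d}/d$, and at least $cB_{d,d}$ when $n=d$, where $c>0$ is absolute (Theorem \ref{lower}).

The proof does not use partitions. The function $M$ is the value of an apolarity functional on a truncation of $e^{z\xi}$. We replace this truncation by an orthogonal polynomial on the unit circle, which has no zeros in the disk for any $z$. The result is a bounded substitute for the finite $R$-transform, defined on the whole plane. It is not holomorphic, but its $\db$-derivative is controlled by one Verblunsky coefficient, and a Riccati equation turns this into \eqref{main}.

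The paper is arranged as follows. Section 2 collects the background on cumulants, apolarity and orthogonal polynomials. Section 3 studies the substitutes for the exponential. The two inequalities in \eqref{main} are proved in Sections 4 and 5, and the lower bounds in Section 6. Section 7 contains applications and examples.

\section{Preliminaries}

Throughout, $\D$ is the \emph{closed} unit disk, $p$ is monic of degree $d$, and $s=-z/d$. From its definition,
\begin{equation}\label{B}
B_{n,d}=2^{n-1}\prod_{\substack{i=n-2,\,n-4,\dots\\ i>0}}\Big(1-\frac{i^2}{d^2}\Big)^{-1},
\qquad 2^{n-1}\le B_{n,d}\le B_{n,n}=\frac{n^n}{n!}.
\end{equation}

\subsection{Cumulants}
Differentiating \eqref{def} gives
\begin{equation}\label{Rt}
\frac{M'(z)}{M(z)}\equiv\tilde R(s):=\sum_{n=1}^d\kappa_ns^{n-1}\pmod{z^d}.
\end{equation}
The polynomial $\tilde R$ is the \emph{truncated $R$-transform} of \cite{AP}. Let $G(x)=\frac1d\sum_i(x-\lambda_i)^{-1}$. The free cumulants are the coefficients of the series $R(s)=\sum_{n\ge1}r_ns^{n-1}$ defined by $G(R(s)+1/s)=s$. This makes sense for complex roots too. We also write $I(s)=\sum_{n\ge1}r_ns^n/n$.

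For $n\ge2$, applying $\lambda\mapsto a\lambda+b$ to the roots multiplies $\kappa_n$ and $r_n$ by $a^n$. So if the roots lie in any disk of radius $L$, then \eqref{main} holds with an extra factor $L^n$.

\begin{lem}\label{free}
Let the roots of $p$ lie in $\D$. Then $R$ is holomorphic in $|s|<1/2$, with $|R|\le1$. In particular $|r_n|\le2^{n-1}$. For $0<|s|<1/2$ the point $\omega=R(s)+1/s$ lies outside $\D$, and
\[
G(\omega)=s,\qquad s^dp(\omega)\,e^{-dsR(s)}=e^{-dI(s)}.
\]
\end{lem}

\begin{proof}
For $|u|<1$ the average of the numbers $(1-u\lambda_i)^{-1}$ has real part greater than $1/2$. By Schwarz's lemma its reciprocal is $1-u\varphi(u)$, with $\varphi$ holomorphic and $|\varphi|\le1$. Fix $1<\varrho<1/|s|-1$. By Rouch\'e's theorem the equation $v=\varphi(s/(1+sv))$ has exactly one solution in $|v|<\varrho$. It is holomorphic in $s$ and satisfies $|v|\le1$. With $u=s/(1+sv)$ we have $G(1/u)=u/(1-uv)=s$, so $v=R(s)$.

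Finally, $G(\omega)=s$ shows that $s^dp(\omega)=\prod_i(1+sR-s\lambda_i)$ has logarithmic derivative $d\,(sR)'-dR$. Integrating from $0$ gives the last identity.
\end{proof}

\subsection{Apolarity}
For a polynomial $f(\xi)=\sum_{k=0}^df_k\xi^k$ put
\[
[f]=\sum_{k=0}^df_k\,a_k\binom dk^{-1}.
\]
This is the value at $(\lambda_1,\dots,\lambda_d)$ of the unique symmetric multiaffine polynomial in $d$ variables whose restriction to the diagonal is $f$. Note that $M(z)=\sum_{k\le d}[\xi^k]z^k/k!$. The Grace--Walsh--Szeg\H{o} coincidence theorem \cite[Section 3.4]{RS} says that $[f]\in f(\D)$ whenever the roots of $p$ lie in $\D$. Applying it to $f$, and to $wf-g$ with $|w|>1$, gives the following.

\begin{lem}\label{grace}
Let the roots of $p$ lie in $\D$, and let $f,g$ have degree at most $d$. If $f$ has no zeros in $\D$ and $|g|\le|f|$ on $\D$, then $[f]\ne0$ and $|[g]|\le|[f]|$.
\end{lem}

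\subsection{Orthogonal polynomials on the circle}
Fix a positive continuous weight on the unit circle. Let $P_k$ be the monic orthogonal polynomials, $\eta_k=\|P_k\|^2$, and $Q_k(\xi)=\xi^k\overline{P_k(1/\bar\xi)}$. Let $\gamma_k$ be the coefficient of $\xi^k$ in $Q_k$, so that $\gamma_0=1$. Up to sign and a shift of index, these are the Verblunsky coefficients. We use the following facts for $k\geq 1$; see \cite[Chapter 1]{Sim}.
\begin{enumerate}
\item $Q_k(0)=1$, $\langle Q_k,1\rangle=\eta_k$, and $Q_k$ is orthogonal to $\xi,\dots,\xi^k$.
\item $Q_k$ has no zeros in $\D$, and $|P_k|\le|Q_k|$ on $\D$.
\item $|\gamma_k|<1$, $\eta_k=(1-|\gamma_k|^2)\eta_{k-1}$, and
\[
Q_k=Q_{k-1}+\gamma_k\xi P_{k-1},\qquad P_k=\xi P_{k-1}+\bar\gamma_kQ_{k-1}.
\]
\end{enumerate}

\section{Polynomial substitutes for the exponential}

From now on the weight is $|e^{z\xi}|^{-2}=e^{-z\xi-\bar z\bar\xi}$, where $z\in\mathbb C$. Then $P_k$, $Q_k$ and $\gamma_k$ depend smoothly on $z$, and $Q_k=1$ at $z=0$. We write $\partial,\db$ for the Wirtinger derivatives in $z$.

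\subsection{Modified Bessel polynomials}
For real $z$ these polynomials are well known. The equations in this subsection are forms of the Schur flow and of the discrete Painlev\'e II equation \cite{PS,IW,Gol}. We derive them in the form that we need.

\begin{lem}\label{flow}
For $k\ge1$,
\[
\partial Q_k=\xi\,(Q_k-\gamma_kP_k),\qquad \db Q_k=-\gamma_{k+1}(P_k-\bar\gamma_kQ_k).
\]
\end{lem}

\begin{proof}
Both derivatives lie in the span of $\xi,\dots,\xi^k$. Differentiating $\langle Q_k,\xi^j\rangle=0$ for $1\le j\le k$ gives
\[
\langle\partial Q_k,\xi^j\rangle=\langle Q_k,\xi^{j-1}\rangle=\delta_{j1}\eta_k,\qquad
\langle\db Q_k,\xi^j\rangle=\langle Q_k,\xi^{j+1}\rangle=-\delta_{jk}\gamma_{k+1}\eta_k .
\]
The last equality comes from pairing the recursion for $Q_{k+1}$ with $\xi^{k+1}$. Hence $\partial Q_k=(1-|\gamma_k|^2)\xi Q_{k-1}$ and $\db Q_k=-\gamma_{k+1}(1-|\gamma_k|^2)\xi P_{k-1}$. The recursions in (3) put these in the stated form.
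\end{proof}

Rotating the weight shows that $Q_k(xe^{i\theta},\xi)=Q_k(x,e^{i\theta}\xi)$. Thus $\gamma_k(xe^{i\theta})=e^{ik\theta}\gamma_k(x)$, where $\gamma_k(x)$ is real for $x\ge0$. The coefficient of $\xi^k$ in Lemma \ref{flow} now gives, for $x>0$,
\begin{equation}\label{gam}
\gamma_k'+\frac kx\gamma_k=2(1-\gamma_k^2)\gamma_{k-1},\qquad
\gamma_k'-\frac kx\gamma_k=-2(1-\gamma_k^2)\gamma_{k+1}.
\end{equation}
The first equation reads $(x^k\gamma_k)'=2x^k(1-\gamma_k^2)\gamma_{k-1}$. By induction on $k$,
\begin{equation}\label{pos}
0<\gamma_k(x)\le x^k/k!\quad(x>0),\qquad \gamma_k(x)\sim x^k/k!\quad(x\to0).
\end{equation}

\begin{cor}\label{approx}
For $k\ge1$ and $\xi\in\D$ we have $Q_k(z,\xi)=e^{z\xi+\epsilon}$, where
\[
|\epsilon|\le\int_0^{|z|}(\gamma_k+2\gamma_{k+1})\,dx=O(|z|^{k+1}).
\]
\end{cor}

\begin{proof}
By rotation we may take $z=x\geq0$. Adding the equations of Lemma \ref{flow} gives
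\[
\partial_x\log\big(Q_ke^{-x\xi}\big)=\gamma_k\gamma_{k+1}-(\gamma_k\xi+\gamma_{k+1})P_k/Q_k .
\]
It remains to use $|P_k|\le|Q_k|$ and integrate.
\end{proof}

\subsection{A Riccati equation}
For integers $1\le m\le k$ consider the equation
\begin{equation}\label{ric}
y'=\frac mx\,y-2\gamma_k(x)(1-y^2),\qquad x>0.
\end{equation}

\begin{lem}\label{comp}
Equation \eqref{ric} has exactly one solution $y=y_{k,m}$ with values in $[0,1]$. If $u:(0,\infty)\to[0,1]$ is locally Lipschitz and $u'\ge\frac mxu-2\gamma_k(1-u^2)$ almost everywhere, then $u\le y$.
\end{lem}

\begin{proof}
Solve \eqref{ric} backwards from $y(X)=0$. The right side is negative at $y=0$ and positive at $y=1$, so the solution stays in $[0,1]$ on $(0,X]$. These solutions increase with $X$, and their limit is a solution $y$. For $u$ as in the statement, $\delta=x^{-m}(u-y)$ satisfies
\begin{equation}\label{gron}
\delta'\ge2\gamma_k(u+y)\,\delta .
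\end{equation}
If $\delta$ were positive at some point it would be nondecreasing from there on. This is impossible, since $\delta\le x^{-m}$. Uniqueness follows as well.
\end{proof}

Integrating \eqref{ric} gives $x^{-m}y(x)=2\int_x^\infty\gamma_k(1-y^2)t^{-m}dt$, which is positive. As $x\downarrow0$ this increases to a limit
\begin{equation}\label{sig}
\sigma_k(m)=2\int_0^\infty\gamma_k\,(1-y_{k,m}^2)\,t^{-m}dt,
\end{equation}
which is finite by \eqref{pos}. We compare it with
\[
S_k(m)=\frac{2^m}{(k-m+1)(k-m+3)\cdots(k+m-1)}
=\frac{\Gamma(\frac{k-m+1}2)}{\Gamma(\frac{k+m+1}2)} .
\]
Note that $B_{n,d}=d^{n-1}S_d(n-1)$. The next statement is suggested by Burnol's work \cite{Bur} on Dirac systems whose scattering function is a quotient of Gamma functions. We prove it directly, by a Darboux transformation.

\begin{prop}\label{scat}
For $1\le m\le k$ we have $\sigma_k(m)\le S_k(m)$.
\end{prop}

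\begin{proof}
We first show that
\begin{equation}\label{rec}
\sigma_{k+1}(m)=\frac{k-m}{k+m}\,\sigma_{k-1}(m),\qquad k>m.
\end{equation}
Let $J=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $K=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $A_k=\frac m{2x}J-2\gamma_kK$. The solutions of \eqref{ric} are the quotients $V_1/V_2$, where $V'=A_kV$. Put $\vartheta=2\operatorname{artanh}\gamma_k$. The sum and the difference of the equations \eqref{gam} say that
\[
\vartheta'=2(\gamma_{k-1}-\gamma_{k+1}),\qquad \frac kx\sinh\vartheta=2(\gamma_{k-1}+\gamma_{k+1}).
\]
Since $JK=-KJ$, the matrix $D=ke^{\vartheta K}-mJ$ satisfies
\begin{align*}
A_{k+1}D-DA_{k-1}&=2k(\gamma_{k-1}-\gamma_{k+1})Ke^{\vartheta K}\\
&\quad+m\Big(\frac kx\sinh\vartheta-2\gamma_{k-1}-2\gamma_{k+1}\Big)JK=D'.
\end{align*}
So $D$ maps solutions of $V'=A_{k-1}V$ to solutions of $V'=A_{k+1}V$. Hence, with $y=y_{k-1,m}$, the function
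\[
\frac{(k\cosh\vartheta-m)y+k\sinh\vartheta}{(k\sinh\vartheta)y+k\cosh\vartheta+m}
\]
solves \eqref{ric} with $\gamma_{k+1}$ in place of $\gamma_k$. Its numerator is positive, and its denominator exceeds the numerator by $ke^{-\vartheta}(1-y)+m(1+y)>0$. It is therefore $y_{k+1,m}$. Letting $x\to0$ and using $\vartheta=O(x^k)$ proves \eqref{rec}.

The numbers $S_k(m)$ also satisfy \eqref{rec}, so $\sigma_k(m)/S_k(m)$ depends only on $m$ and the parity of $k$. By the second equation in \eqref{gam}, $y_{m+1,m}=\gamma_m$. Thus $\sigma_{m+1}(m)=1/m!=S_{m+1}(m)$, and $\sigma_k(m)=S_k(m)$ whenever $k-m$ is odd.

Let now $k-m$ be even and positive. Put $\beta=(m+1)/m$, $y=y_{k,m}$ and $u=y^\beta$. Since $\beta\sinh t\le\sinh\beta t$ for $t\geq0$, we have $\beta(1/y-y)\le1/u-u$. Hence
\[
u'=\frac{m+1}xu-2\gamma_k\beta u\,(1/y-y)\ge\frac{m+1}xu-2\gamma_k(1-u^2).
\]
Lemma \ref{comp} gives $u\le y_{k,m+1}$, and so $\sigma_k(m)\le S_k(m+1)^{1/\beta}$. As $k\to\infty$, both $S_k(m+1)^{1/\beta}$ and $S_k(m)$ are asymptotic to $(2/k)^m$. The constant ratio $\sigma_k(m)/S_k(m)$ in this parity class is therefore at most $1$.
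\end{proof}

\section{The size of finite free cumulants}

For a smooth function $F$ on a disk around $0$ write $F_j(x)=\frac1{2\pi}\int_0^{2\pi}F(xe^{i\theta})e^{-ij\theta}d\theta$. From $2\db=e^{i\theta}(\partial_x+\frac ix\partial_\theta)$ we get, for every integer $j$,
\begin{equation}\label{four}
\big|(x^{-j}F_j)'\big|\le\frac{x^{-j}}{\pi}\int_0^{2\pi}|\db F(xe^{i\theta})|\,d\theta .
\end{equation}

\begin{thm}\label{size}
If the roots of $p$ lie in $\D$, then
\[
|\kappa_n|\le B_{n,d}\le\frac{n^n}{n!},\qquad 1\le n\le d.
\]
For $d\ge2$ we have $|\kappa_d|=d^d/d!$ if and only if $p=x^d-a$ with $|a|=1$.
\end{thm}

\begin{proof}
The case $n=1$ is clear, since $\kappa_1$ is the mean of the roots. Let $n\ge2$ and $m=n-1$. Write $P=P_{d-1}$, $Q=Q_{d-1}$, and define
\[
W(z)=\frac{[\xi Q]}{[Q]},\qquad z\in\mathbb C .
\]
By Lemma \ref{grace}, $W$ is smooth and $|W|\le1$. By Corollary \ref{approx}, $[Q]=M(z)+O(|z|^d)$ and $[\xi Q]=M'(z)+O(|z|^d)$. Hence \eqref{Rt} gives
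\begin{equation}\label{tay}
W(z)=\sum_{j=1}^d\kappa_j(-z/d)^{j-1}+O(|z|^d).
\end{equation}

Fix $z$. For $|t|<1$ the polynomial $Q+tP$ has no zeros in $\D$. So the function $g(t)=[\xi(Q+tP)]/[Q+tP]$ is holomorphic and bounded by $1$. Lemma \ref{flow} gives
\[
\db W=-\gamma_d(z)\,\frac{[\xi P]-W[P]}{[Q]}=-\gamma_d(z)\,g'(0).
\]
By the Schwarz--Pick lemma, $|\db W|\le\gamma_d(|z|)(1-|W|^2)$.

Put $u=|W_m|$. From \eqref{four} and Parseval's identity we obtain, almost everywhere,
\begin{equation}\label{sub}
u'\ge\frac mxu-2\gamma_d\Big(1-\sum_{j\in\mathbb Z}|W_j|^2\Big)\ge\frac mxu-2\gamma_d(1-u^2).
\end{equation}
Thus $u\le y_{d,m}$ by Lemma \ref{comp}. Divide by $x^m$ and let $x\to0$. By \eqref{tay} and Proposition \ref{scat},
\[
|\kappa_n|\le d^{n-1}\sigma_d(n-1)\le B_{n,d}.
\]

Suppose that equality holds for $n=d$. Then $\delta=x^{-m}(u-y_{d,m})\le0$ tends to $0$ as $x\to0$. By \eqref{gron} and Gronwall's inequality, $\delta$ vanishes identically. Both inequalities in \eqref{sub} are then equalities, so $W_j=0$ for $j\ne d-1$. By \eqref{tay}, $\kappa_1=\dots=\kappa_{d-1}=0$, which means that $p=x^d-a$. For such a polynomial \eqref{def} gives $\kappa_d=a\,d^d/d!$, and the last claim follows.
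\end{proof}

\section{The rate of approximation to free cumulants}

To compare $\kappa_n$ with $r_n$ we will compare $[Q_d]$ with $e^{-dI(s)}$. Since $[Q_d]$ never vanishes, an upper bound will be enough. Its proof uses the arithmetic-geometric mean inequality for a polynomial whose roots sum to zero, a device that also appears in \cite{HN}.

\begin{lem}\label{upper}
Let the roots of $p$ lie in the interior of $\D$. Let $0<|s|<1/2$ and $v=|s|+\re(sR(s))$. Suppose that $f$ has degree at most $d$, has no zeros in $\D$, and satisfies $|f(\xi)|\le A|e^{-ds\xi}|$ on $\D$. Then $0<v<1$ and
\[
|[f]|\le\frac{12A}{v}\,\big|e^{-dI(s)}\big| .
\]
\end{lem}

\begin{proof}
Write $R=R(s)$ and $\omega=R+1/s$. Since $|R(0)|<1$, Lemma \ref{free} and the maximum principle give $|R|<1$. Hence $0<v<1$. Put
\[
\tau^2=\frac{1-|R|^2}{|\omega|^2-1},\qquad \zeta=s(\xi-R),\qquad
t=\frac{\xi-R}{\tau(\omega-\xi)}=\frac{\zeta}{\tau(1-\zeta)} .
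\]
As $\xi=(R+\omega\tau t)/(1+\tau t)$, the condition $\xi\in\D$ becomes
\[
t\in H=\{t:\ |t|^2+\re(\beta t)\le1\}
\]
for some $\beta\in\mathbb C$. Under stereographic projection $H$ is a hemisphere. Let $t_i\in H$ correspond to $\lambda_i$. The relation $G(\omega)=s$ says that $\sum_it_i=0$, and hence $\sum_i|t_i|^2\le d$. By the arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
\prod_{i=1}^d|1+\bar t\,t_i|\le(1+|t|^2)^{d/2},\qquad t\in\mathbb C.
\end{equation}

Write $f(\xi)=(1-\zeta)^dg(t)$, where $g=\sum_kg_kt^k$ has degree at most $d$ and no zeros in $H$. Let $\mu$ be the uniform probability measure on the Riemann sphere. Under $\mu$ the variable $q=|t|^2/(1+|t|^2)$ is uniform on $[0,1]$. If $e_k$ denotes the $k$-th elementary symmetric polynomial, then
\begin{align*}
[f]&=s^dp(\omega)\sum_{k=0}^dg_k\,e_k(t_1,\dots,t_d)\binom dk^{-1}\\
&=s^dp(\omega)\,(d+1)\int\frac{g(t)\prod_i(1+\bar t\,t_i)}{(1+|t|^2)^d}\,d\mu(t).
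\end{align*}
The first equality holds because, with $\omega$, $R$ and $\tau$ held fixed, both sides are symmetric multiaffine functions of the $\lambda_i$ with the same diagonal. The second is the beta integral.

Now $|g(t)|(1+|t|^2)^{-d/2}$ is a constant times the product of the chordal distances from $t$ to the $d$ zeros of $g$, some of which may be $\infty$. These zeros lie outside $H$, so reflecting a point of $H$ in $\partial H$ brings it closer to each of them. Together with \eqref{amgm} this gives
\begin{equation}\label{half}
\begin{split}
|[f]|&\le2(d+1)\,|s^dp(\omega)|\int_H\frac{|g(t)|}{(1+|t|^2)^{d/2}}\,d\mu\\
&\le2(d+1)A\,|e^{-dI(s)}|\int_H\Big(\frac{e^{-2\re\zeta}}{X}\Big)^{d/2}d\mu .
\end{split}
\end{equation}
Here we used Lemma \ref{free} and put
\[
X=|1-\zeta|^2(1+|t|^2)=1-2\re\zeta+b|\zeta|^2,\qquad b=1+\tau^{-2}.
\]

It remains to bound the integrand. We have
\[
b=\frac{1+2\re(sR)}{|s|^2-|sR|^2}\ge\frac{2v}{v(2|s|-v)}\ge\frac2{1-v}.
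\]
The function $\psi(a)=(e^{2a}-1-2a)/a^2=4\int_0^1(1-x)e^{2ax}dx$ is increasing on $\mathbb R$. Comparing Taylor coefficients gives
\[
\psi(v)\le\frac2{1-2v/3}\le\frac{2(1-v/3)}{1-v}\le(1-v/3)\,b .
\]
On $H$ we have $-\re\zeta\le v$. Since $q=|\zeta|^2/(\tau^2X)$, it follows that
\[
e^{-2\re\zeta}\le1-2\re\zeta+(1-v/3)\,b|\zeta|^2\le X\,(1-vq/3).
\]
The last integral in \eqref{half} is therefore at most $\int_0^1(1-vq/3)^{d/2}dq\le6/(v(d+2))$.
\end{proof}

\begin{thm}\label{rate}
If the roots of $p$ lie in $\D$, then
\[
|\kappa_n-r_n|\le224\,\frac nd\,B_{n,d},\qquad 2\le n\le d.
\]
\end{thm}

\begin{proof}
For $n>d/2$ this follows from $|\kappa_n|+|r_n|\le2B_{n,d}$. So let $n\le d/2$. By continuity we may assume that the roots lie in the interior of $\D$.

We start by choosing a radius. The factors in the denominator of $S_d(n)$ have mean $d$, and the last $n-1$ of them exceed those of $B_{n,d}$. Hence
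\begin{equation}\label{SB}
2^n\le d^nS_d(n)\le\frac{2d}{d-n+1}B_{n,d}\le4B_{n,d}.
\end{equation}
Define $\rho$ by $\rho^{-n}=2S_d(n)$. Since $8n^n/n!\le4^n$ for $n\ge2$, we have $d/4\le\rho<d/2$. For $k=d,d+1$, Proposition \ref{scat} gives $\sigma_k(n)\le S_d(n)=\rho^{-n}/2$. Thus $y_{k,n}\le1/2$ on $(0,\rho]$, and \eqref{sig} yields
\begin{equation}\label{small}
\int_0^\rho\gamma_k\,x^{-n}dx\le\frac{\rho^{-n}}3,\qquad \int_0^\rho\gamma_k\,dx\le\frac13 .
\end{equation}

By Lemma \ref{grace}, $[Q_d]$ never vanishes. So there is a smooth function
\[
\Lambda(z)=\log[Q_d]+dI(s),\qquad |z|<d/2,
\]
with $\Lambda(0)=0$. Corollary \ref{approx} and \eqref{def} give
\[
\Lambda(z)=-d\sum_{j=1}^d\frac{\kappa_j-r_j}{j}s^j+O(|z|^{d+1}).
\]
Lemmas \ref{flow} and \ref{grace} give $|\db\Lambda|\le2\gamma_{d+1}(|z|)$. Integrate \eqref{four} over $(0,\rho)$ for $j=0,-n,n$ and use \eqref{small}. This gives
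\begin{equation}\label{modes}
|\Lambda_0(\rho)|\le\frac43,\qquad |\Lambda_{-n}(\rho)|\le\frac43,\qquad
\frac{|\kappa_n-r_n|}{nd^{n-1}}\le\rho^{-n}\Big(|\Lambda_n(\rho)|+\frac43\Big).
\end{equation}

On the circle $|z|=\rho$, Corollary \ref{approx} and \eqref{small} show that Lemma \ref{upper} applies to $Q_d$ with $A=e$. Hence $\re\Lambda\le\log(12e/v)$, and this bound is positive. Put $h(s)=(d/\rho)sR(s)$. It is holomorphic on $|s|\le\rho/d$, with $|h|<1$ and $h(0)=0$. On the circle,
\[
v=|s|(1+\re h)\ge\tfrac12|s|\,|1+h|^2\ge\tfrac18|1+h|^2,
\]
and $\log|1+h|$ has mean zero. So the positive part of $\re\Lambda$ has mean at most $\log(96e)<5.6$. By the bound on $\Lambda_0$, the mean of $|\re\Lambda|$ is at most $11.2+4/3$.

Since $\Lambda_n+\overline{\Lambda_{-n}}=2(\re\Lambda)_n$, we get $|\Lambda_n(\rho)|\le2(11.2+4/3)+4/3=26.4$. Finally, \eqref{modes} and \eqref{SB} give
\[
|\kappa_n-r_n|\le28\,nd^{n-1}\cdot2S_d(n)\le224\,\frac nd\,B_{n,d}.\qedhere
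\]
\end{proof}

\section{Lower bounds}

Let $E_{n,d}$ be the maximum of $|\kappa_n-r_n|$ over the polynomials of degree $d$ with roots in $[-1,1]$. In this section $2\le n\le d$, $k=n-1$, and $c$ denotes positive absolute constants. We test our bounds on $p_j=x^{d-j}(x-1)^j$, for $0\le j\le d$.

To a path $h=(h_0,\dots,h_{2k})$ with $h_0=0$ and steps $\pm1$ we give the weight $\wt(h)=\prod_i(1-h_i/d)^{-1}$. Let $Z$ be the total weight of the Dyck paths of length $2k$. Their number is the Catalan number $C_k$. Put $\Pi=\prod_{i=1}^k(1-i^2/d^2)^{-1}$.

\begin{lem}\label{lead}
The cumulants $\kappa_n(p_j)$ and $r_n(p_j)$ are given by polynomials of degree $n$ in $t=j/d$, with leading coefficients $(-1)^kZ$ and $(-1)^kC_k$ respectively.
\end{lem}

\begin{proof}
All moments of $p_j$ equal $t$. So the claim for $r_n$ is the value of the M\"obius function of the lattice of non-crossing partitions \cite[Lecture 10]{NS}.

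For $\kappa_n$, note that $a_i=\binom ji$ is a polynomial in $t$ with leading term $(dt)^i/i!$. The coefficient of $z^n$ in $\log M$ is homogeneous of weight $n$ in the $a_i$. Its term in $t^n$ is thus obtained by replacing $M(z)$ with $f_d(dtz)$, where $f_\nu(u)=\sum_iu^i/((\nu)_i\,i!)$ is truncated at order $d$. For non-integer $\nu$ the full series satisfies
\[
f_\nu'=\frac{f_{\nu-1}}\nu,\qquad f_\nu=f_{\nu-1}-\frac{u\,f_{\nu-2}}{\nu(\nu-1)} .
\]
Hence $g_\nu=f_\nu'/f_\nu$ satisfies $g_\nu=1/(\nu-ug_{\nu-1})$. By the usual expansion of a continued fraction \cite{Fla}, the coefficient of $u^k$ in $g_\nu$ is the sum of $\prod_i(\nu-h_i)^{-1}$ over Dyck paths of length $2k$. Let $\nu\to d$, which is allowed because $k<d$, and use \eqref{Rt}.
\end{proof}

\begin{lem}\label{dyck}
We have
\[
Z-C_k\ge\frac{4^{k-1}}d\qquad\text{and}\qquad Z\ge\frac{k^2}{16d^2}\binom{2k}k\Pi .
\]
\end{lem}

\begin{proof}
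Let $N_m$ be the number of pairs $(h,i)$ with $h$ a Dyck path and $h_i=m$. It is the coefficient of $u^k$ in $u^mC(u)^{2m+2}$, where $C$ is the Catalan series. Hence
\[
N_m=\frac{m+1}{k+1}\binom{2k+2}{k-m}\le4(m+1)C_k,\qquad \sum_m(m+1)N_m=4^k .
\]
Also $\sum_mN_m=(2k+1)C_k\le3\cdot4^{k-1}$. Since $\wt(h)\ge1+\sum_ih_i/d$, the first inequality follows.

Next, the sum of $\prod_i(\nu-h_i)^{-1}$ over all paths from $0$ with $a$ up steps and $b$ down steps equals
\[
\binom{a+b}a\frac1{(\nu-a)(\nu-a+1)\cdots(\nu+b)} .
\]
This follows by induction, splitting on the first step and using $a(\nu+b)+b(\nu-a)=(a+b)\nu$. So the paths with $h_{2k}=0$, which we call bridges, have total weight $\binom{2k}k\Pi$.

Take a bridge with minimum $-m$. Shift it cyclically so that it starts at its first minimum, raise it by $m$, and mark the old endpoint. This injects the bridges into the pairs $(h,i)$ with $h$ a Dyck path, and $h_i=m$. The weight of the bridge is at most $(1+m/d)^{-2k}\wt(h)\le e^{-km/d}\wt(h)$. Therefore
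\[
\binom{2k}k\Pi\le\sum_{h}\wt(h)\,\phi(h),\qquad \phi(h)=\sum_ie^{-kh_i/d}.
\]
Dyck paths form a distributive lattice under the pointwise order, on which $\wt$ increases and $\phi$ decreases. By the FKG inequality \cite{FKG}, such functions have nonpositive covariance under the uniform measure. The last sum over $h$ is thus at most
\[
\frac Z{C_k}\sum_mN_me^{-km/d}\le\frac{4Z}{(1-e^{-k/d})^2}\le\frac{16d^2}{k^2}\,Z .\qedhere
\]
\end{proof}

\begin{thm}\label{lower}
For $2\le n\le d$,
\[
E_{n,d}\ge c\,\Big(1+\frac{n^{3/2}}d\Big)\frac{B_{n,d}}d\qquad\text{and}\qquad E_{d,d}\ge c\,B_{d,d}.
\]
Moreover, some polynomial of degree $d$ with roots in $[-1,1]$ has $|\kappa_n|\ge c\,n^{-3/2}B_{n,d}$.
\end{thm}

\begin{proof}
We claim that
\begin{equation}\label{Z}
Z-C_k\ge c\,\Big(1+\frac{k^{3/2}}d\Big)\frac{4^k\Pi}d,\qquad Z\ge c\,k^{-3/2}4^k\Pi .
\end{equation}
Lemma \ref{dyck} gives $Z\ge k^{3/2}4^k\Pi/(32d^2)$, while $C_k\le k^{-3/2}4^k$. If $k^3\ge64d^2$, then $Z\ge2C_k$ and \eqref{Z} follows. If $k^3<64d^2$, then $\Pi$ is bounded by an absolute constant. In this case \eqref{Z} follows from $Z-C_k\ge4^{k-1}/d$ and $Z\ge C_k$.

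Among monic polynomials of degree $n$, the discrete Chebyshev polynomial has the least mean square on $\{0,1/d,\dots,1\}$. By \cite[Section 2.8]{Sze} this minimum equals
\[
\prod_{i=1}^n\frac{i^2\,((d+1)^2-i^2)}{4(4i^2-1)\,d^2}\ge\frac{16^{-n}}{\Pi}.
\]
Apply this to the polynomials of Lemma \ref{lead}. Moving the roots of $p_j$ from $\{0,1\}$ to $\{-1,1\}$ multiplies the cumulants by $2^n$. We obtain $E_{n,d}\ge2^{-n}\Pi^{-1/2}(Z-C_k)$, and a polynomial with $|\kappa_n|\ge2^{-n}\Pi^{-1/2}Z$. By \eqref{B}, $\Pi^{1/2}\ge2^{1-n}B_{n,d}$. So \eqref{Z} proves the first and last assertions.

For $n=d$, taking the $d$-th finite difference shows that a monic polynomial of degree $d$ has modulus at least $d!/(2d)^d$ at one of the points $j/d$. Here $\Pi=2d^{2d}/(2d)!$, so \eqref{Z} gives
\[
E_{d,d}\ge\frac{d!}{d^d}(Z-C_k)\ge\frac{c\,4^d}{\sqrt d\,\binom{2d}d}\cdot\frac{d^d}{d!}\ge c\,B_{d,d}.\qedhere
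\]
\end{proof}

\section{Applications and examples}

Our upper bounds hold for roots in $\D$ and our lower bounds for roots in $[-1,1]$. The three corollaries below are therefore valid for either class. We write $\asymp$ for equality up to positive constant factors.

\begin{cor}
For $n\geq2$, the least $K_n$ such that $E_{n,d}\le K_n/d$ for all $d\ge n$ satisfies $K_n\asymp\sqrt n\,e^n$.
\end{cor}

\begin{proof}
Theorem \ref{rate} gives $K_n\le224\,n\cdot n^n/n!$. Theorem \ref{lower} with $d=n$ gives the same bound from below, up to a constant. Now use Stirling's formula.
\end{proof}

The error leaves the scale $2^n$ of the free cumulants when $n$ has order $(d^2\log d)^{1/3}$.

\begin{cor}
Let $d\to\infty$.
\begin{enumerate}
\item If $n=O(d^{2/3})$, then $E_{n,d}=O(n2^n/d)$.
\item If $n^3\le d^2\log d$, then $2^{-n}E_{n,d}\to0$. If $n^3\ge7d^2\log d$, then $2^{-n}E_{n,d}\to\infty$.
\item If $n/d\to\alpha\in(0,1]$, then
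\[
E_{n,d}^{1/n}\longrightarrow2e\,(1-\alpha)^{\frac{1-\alpha}{2\alpha}}(1+\alpha)^{-\frac{1+\alpha}{2\alpha}} .
\]
This limit increases from $2$ to $e$ as $\alpha$ goes from $0$ to $1$.
\end{enumerate}
\end{cor}

\begin{proof}
The squares of the indices in \eqref{B} add up to $\binom n3$. Hence $\log(2^{1-n}B_{n,d})$ is at least $\binom n3/d^2$, and at most $\binom n3/(d^2-n^2)$ when $n<d$. With Theorems \ref{rate} and \ref{lower} this proves (1) and (2). In case (3), $\frac1n\log(2^{1-n}B_{n,d})$ is a Riemann sum converging to $-\frac1{2\alpha}\int_0^\alpha\log(1-u^2)\,du$.
\end{proof}

By Lemma \ref{free}, the free $R$-transform converges in the disk of radius $1/2$. Uniform approximation by the truncated transform stops earlier.

\begin{cor}
For $0<\varrho<1/2$ let $\Delta_d(\varrho)$ be the supremum of $|\tilde R(s)-R(s)|$ over $|s|\le\varrho$ and over $p$ of degree $d$ with roots in $[-1,1]$. As $d\to\infty$,
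\[
\Delta_d(\varrho)\asymp d^{-1}\quad(\varrho<1/e),\qquad \Delta_d(1/e)\asymp d^{-1/2},
\]
and $\Delta_d(\varrho)$ grows exponentially if $\varrho>1/e$.
\end{cor}

\begin{proof}
Cauchy's estimate gives $\Delta_d(\varrho)\ge E_{n,d}\,\varrho^{n-1}$. Taking $n=2$ and $n=d$ proves all the lower bounds. In the other direction, $\kappa_1=r_1$ and
\[
\Delta_d(\varrho)\le\frac{224}d\sum_{n=2}^dnB_{n,d}\,\varrho^{n-1}+\sum_{n>d}(2\varrho)^{n-1}.
\]
Since $B_{n,d}\le e^n/\sqrt n$, this is $O(1/d)$ for $\varrho<1/e$.

For $\varrho=1/e$ put $b_n=B_{n,d}e^{-n}$. The ratio $b_{n+2}/b_n=4e^{-2}(1-n^2/d^2)^{-1}$ increases with $n$. It is below $0.85$ for $n\le0.6d$ and above $1.06$ for $n\ge0.7d$. So in each parity class $b_n$ decays geometrically away from both ends of the range, and by log-convexity it is exponentially small in between. Hence $\frac1d\sum_nnb_n=O(1/d+b_{d-1}+b_d)=O(d^{-1/2})$.
\end{proof}

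\begin{exa}[Convolutions]
Let $p_1,\dots,p_N$ have degree $d$ and root distributions $\mu_1,\dots,\mu_N$, with $\mu_i$ supported in a real interval of length $2L_i$. Finite free cumulants are additive under $\boxplus_d$ \cite{AP}, and free cumulants under $\boxplus$. So for $2\le n\le d$,
\[
\big|\kappa_n(p_1\boxplus_d\cdots\boxplus_dp_N)-r_n(\mu_1\boxplus\cdots\boxplus\mu_N)\big|\le224\,\frac nd\,B_{n,d}\sum_{i=1}^NL_i^n .
\]
\end{exa}

\begin{exa}[Sampling without replacement]
Let $X_1,\dots,X_d$ be a uniformly random ordering of $\lambda_1,\dots,\lambda_d\in\D$. Then $\mathbb E(X_1\cdots X_k)=a_k/\binom dk$. The classical joint cumulant of $X_1,\dots,X_n$ is therefore the $n$-th derivative of $\log M$ at $0$, which is $(n-1)!\,(-d)^{1-n}\kappa_n$. Theorem \ref{size} becomes
\[
|\operatorname{cum}(X_1,\dots,X_n)|\le\binom{(d+n)/2-1}{n-1}^{-1},\qquad 1\le n\le d.
\]
For $n=d$ the bound is $1$, and the $d$-th roots of unity attain it. See \cite{Fer,EGV} for earlier bounds on joint cumulants arising from random permutations.
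\end{exa}

\begin{rem}
Theorems \ref{rate} and \ref{lower} give
\[
c\Big(1+\frac{n^{3/2}}d\Big)\le\frac{d\,E_{n,d}}{B_{n,d}}\le224\,n .
\]
The middle term has order $n$ at $n=d$, so the upper bound cannot be replaced by a function of $n$ of smaller order. We have not determined the exact polynomial factor for intermediate $n$, nor the exact maximum of $|\kappa_n|$ for a given degree $d>n$.
\end{rem}

\end{document}
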